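\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Semal's theorem on groups satisfying Ol'shanskii's factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semal showed that Ol'shanskii's factorization forces certain irreducible unitary representations of a unimodular totally disconnected locally compact group to be induced from compact open subgroups, and classified them under an additional normality axiom. We give a short elementary proof of the whole theorem, based on one average over a finite group. We also show that the additional axiom holds automatically.
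\end{abstract}

Throughout, locally compact groups are assumed Hausdorff and second-countable. Representations are unitary and strongly continuous, and act on separable complex Hilbert spaces.

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Ol'shanskii \cite{Ols77} proved that the cuspidal representations of the automorphism group of a regular tree are induced from stabilizers of finite subtrees; see \cite[Chapter III]{FTN91} for an exposition. The geometric input is an inclusion of the form $W\subseteq VU$ between fixators of subtrees. Amann \cite{Ama03} extended the argument to groups with Tits' independence property. Semal \cite{Sem21,Sem23} then took the inclusion as an axiom on a basis of compact open subgroups of a totally disconnected group. The resulting classification theorem \cite[Theorem A]{Sem21} applies to further groups acting on trees and right-angled buildings, and is used in \cite{Sem22} to prove that Radu groups are CCR.

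Related questions have since been settled by other means. Houdayer and Morando \cite{HM26} proved Nebbia's CCR conjecture using von Neumann algebras. Johnson and Weissman \cite{JW26} described the inducing data of supercuspidal representations of rank-one $p$-adic groups using sheaves on trees. These results do not contain Semal's theorem, of which we know no proof other than the original one.

That proof \cite[Sections 2.1--2.4]{Sem21} goes through an auxiliary subrepresentation of $L^2(G)$, which is shown to have finite length. Its constituents are matched with the representations to be classified, and with the induced representations, using the orthogonality relations for square-integrable representations and the uniqueness of the GNS construction. Isolation in the unitary dual is deduced from a theorem of Duflo and Moore \cite{DM76}. Our aim is to give a direct proof that needs none of these steps.

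\subsection{The framework}

This section recalls the definitions of \cite[Sections 1.2 and 2.4]{Sem21}. Let $G$ be a unimodular totally disconnected locally compact group with Haar measure $\mu$. We write $\cH_\pi$ for the space of a representation $\pi$, and $\cH_\pi^V$ for the subspace fixed by a subgroup $V$.

Let $\cS$ be a basis of identity neighbourhoods whose members are compact open subgroups. Order their conjugacy classes by setting $\cC(V')\leq\cC(V)$ when $V'$ contains a conjugate of $V$. The \textbf{depth} of $V\in\cS$, also called the \textbf{height} of $\cC(V)$, is the supremum of the integers $n$ for which there is a chain $C_0<\dots<C_n=\cC(V)$ of such classes. If all depths are finite, $\cS$ is a \textbf{generic filtration}, and $\cS[l]$ denotes the set of its members of depth $l$. A representation is \textbf{at depth} $l$ if it has a non-zero invariant vector for some member of $\cS[l]$, and for no member of smaller depth.

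The axioms of \cite{Sem21} are stated for conjugates of members of $\cS$, and nothing in the theorem changes if these conjugates are added to $\cS$. \emph{We therefore assume that $\cS$ is stable under conjugation.}

If $V\subsetneq V'$ are members of a generic filtration, then $\mu(V)<\mu(V')$. By unimodularity they are not conjugate, so $\cC(V')<\cC(V)$. Thus
\begin{equation}\label{eq:depth}
V\subsetneq V'\quad\Longrightarrow\quad \operatorname{depth}(V)>\operatorname{depth}(V').
\end{equation}

\begin{definition}
A generic filtration $\cS$ \textbf{factorizes at depth} $l\geq1$ if, for all $U\in\cS[l]$ and $V\in\cS$:
\begin{enumerate}
\item[(F1)] if $V\not\subseteq U$, then $U\subseteq W\subseteq VU$ for some $W\in\cS[l-1]$;
\item[(F2)] the set $N_G(U,V)=\{g\in G\mid V\subseteq gUg^{-1}\}$ is compact.
\end{enumerate}
It \textbf{factorizes$^+$ at depth} $l$ if moreover, for all $U\in\cS[l]$:
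\begin{enumerate}
\item[(F3)] every $W\in\cS[l-1]$ that contains $U$ normalizes $U$.
\end{enumerate}
\end{definition}

By \eqref{eq:depth}, the set $N_G(U,U)$ is the normalizer $N_G(U)$. Under (F2), this open subgroup is compact and $N_G(U)/U$ is finite. We identify representations of $N_G(U)/U$ with representations of $N_G(U)$ that are trivial on $U$.

\begin{definition}
Suppose that $\cS$ factorizes$^+$ at depth $l$, and let $U\in\cS[l]$. A representation $\omega$ of $N_G(U)/U$ is \textbf{$\cS$-standard} if it is irreducible and $\cH_\omega^W=\{0\}$ for all $W\in\cS[l-1]$ containing $U$.
\end{definition}

For such an $\omega$, put $N=N_G(U)$ and $T(U,\omega)=\Ind_N^G(\omega)$. This is the action of $G$ by left translation on the Hilbert space of functions $f\colon G\to\cH_\omega$ satisfying
\[
f(gn)=\omega(n)^{-1}f(g)\quad(g\in G,\ n\in N),\qquad
\|f\|^2=\sum_{gN\in G/N}\|f(g)\|^2<\infty .
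\]

\subsection{Main result and structure of the paper}

\begin{theoremletter}\label{thm:A}
Let $G$ be a unimodular totally disconnected locally compact group with a generic filtration $\cS$ that factorizes at depth $l$.
\begin{enumerate}
\item If $\pi$ is an irreducible representation at depth $l$, the subgroups $U\in\cS[l]$ with $\cH_\pi^U\neq\{0\}$ form a single conjugacy class $C_\pi$, called the \textbf{seed} of $\pi$.
\item For such a $\pi$ and every $U\in C_\pi$, some non-zero diagonal matrix coefficient of $\pi$ vanishes outside the compact open subgroup $N_G(U)$, and $\pi$ is induced from an irreducible representation of $N_G(U)$. Moreover, $\pi$ lies in the discrete series, and its class is an isolated point of $\widehat G$ for the Fell topology.
\item The filtration $\cS$ factorizes$^+$ at depth $l$. For every $U\in\cS[l]$, the maps
\[
\omega\longmapsto T(U,\omega)\qquad\text{and}\qquad
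\pi\longmapsto\omega_\pi=\bigl(\pi|_{N_G(U)},\cH_\pi^U\bigr)
\]
define mutually inverse bijections between the equivalence classes of $\cS$-standard representations of $N_G(U)/U$ and those of irreducible representations of $G$ at depth $l$ with seed $\cC(U)$.
\end{enumerate}
\end{theoremletter}

\begin{remark}
This is \cite[Theorem A]{Sem21} together with the explicit correspondence of \cite[Section 2.4]{Sem21}. There, (F3) is an extra hypothesis for the correspondence. That it is automatic seems not to have been noticed. The group is also assumed non-discrete there, which we do not need.
\end{remark}

The proof rests on Proposition \ref{prop:main}: inside \emph{any} representation of $G$, a copy of an $\cS$-standard representation $\omega$ generates an irreducible copy of $T(U,\omega)$, whose invariant vectors can be read off. Section \ref{sec:lemmas} contains two preparatory lemmas and Section \ref{sec:induced} proves the proposition. We then use it three times. In Section \ref{sec:bijection}, applying it to $T(U,\omega)$ and to a given $\pi$ yields the two halves of the correspondence. In Section \ref{sec:fell}, applying it to the other irreducible representations of $G$ isolates $\pi$.

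\begin{remark}
Several ideas are borrowed. Lemma \ref{lem:orth} is Ol'shanskii's averaging argument, stated for functions on $G$ in \cite[Lemma 2.1]{Sem21}; see also \cite[Chapter III]{FTN91}. Recognizing an induced representation from the orthogonal translates of a subspace is the elementary case of Mackey's imprimitivity theorem. The closest model for Proposition \ref{prop:main} is the treatment of dissociated representations of permutation groups by Barritault, Jahel and Joseph \cite[Section 3]{BJJ24}, who point to a similar method of Ol'shanskii for the infinite symmetric group; see also \cite{Tsa12}. They too obtain irreducibility by computing the invariant vectors of an induced representation. Their computation relies on stabilizers having infinite orbits, which cannot happen for compact groups. Here the averaging lemma does this job as well. Finally, Lemma \ref{lem:plus} uses the classical observation that no group is the product of two conjugate proper subgroups.

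All these steps are proved below. The only results of representation theory that we quote are Schur's lemma and Schur orthogonality for compact groups, both in Section \ref{sec:fell}.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}

Let $G$, $\cS$ and $l$ be as in Theorem \ref{thm:A}. From now on, $U$ denotes a member of $\cS[l]$ and $N=N_G(U)$.

\subsection{Two consequences of the factorization}\label{sec:lemmas}

We first remove the distinction between the two notions of factorization, so that $\cS$-standard representations are defined.

\begin{lemma}\label{lem:plus}
If $W\in\cS[l-1]$ contains $U$, then $W\subseteq N$.
\end{lemma}

\begin{proof}
Let $w\in W$ and suppose that $V=wUw^{-1}$ differs from $U$. Then $V\not\subseteq U$ by \eqref{eq:depth}, so (F1) gives $W'\in\cS[l-1]$ with $W'\subseteq VU\subseteq W$. By \eqref{eq:depth} again, $W'=W$. Hence $w=(wuw^{-1})u'$ for some $u,u'\in U$. This gives $w=u'u\in U$ and thus $V=U$, a contradiction.
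\end{proof}

\begin{definition}
A \textbf{standard subspace} of a representation $\pi$ of $G$ is an $N$-invariant subspace $E\subseteq\cH_\pi^U$ on which $N/U$ acts by an $\cS$-standard representation $\omega$. We call $\omega$ the \textbf{type} of $E$.
\end{definition}

\begin{lemma}\label{lem:orth}
Let $E$ be a standard subspace of a representation $\pi$, let $V\in\cS$ and let $g\in G$. If $V\subseteq gUg^{-1}$, then $\pi(g)E\subseteq\cH_\pi^V$. Otherwise, $\pi(g)E\perp\cH_\pi^V$.
\end{lemma}

\begin{proof}
Replacing $V$ by $g^{-1}Vg$, we may take $g=1$. The case $V\subseteq U$ is clear. Otherwise, (F1) gives $W\in\cS[l-1]$ with $U\subseteq W\subseteq VU$. Let $\xi\in E$ and $\eta\in\cH_\pi^V$. Since $W\subseteq VU$, we have $\ip{\pi(w)\xi}{\eta}=\ip{\xi}{\eta}$ for all $w\in W$. Hence
\[
[W:U]\,\ip{\xi}{\eta}=\Bigl\langle\sum_{wU\in W/U}\pi(w)\xi,\ \eta\Bigr\rangle .
\]
The sum on the right is $W$-invariant, and lies in $E$ by Lemma \ref{lem:plus}. As $E$ is standard, it is zero.
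\end{proof}

\subsection{The representation generated by a standard subspace}\label{sec:induced}

In the next statement, nothing is assumed about the irreducibility or the depth of $\pi$. Direct sums are orthogonal Hilbert sums.

\begin{proposition}\label{prop:main}
Let $E$ be a standard subspace of type $\omega$ of a representation $\pi$, and let $\cK$ be the closed linear span of $\pi(G)E$. The representation of $G$ on $\cK$ is irreducible and equivalent to $T(U,\omega)$. For every $V\in\cS$,
\begin{equation}\label{eq:fixed}
\cK^V=\bigoplus_{\substack{gN\in G/N\\ V\subseteq gUg^{-1}}}\pi(g)E .
\end{equation}
In particular, $\cK^U=E$.
\end{proposition}

\begin{proof}
If $g\notin N$, then $U\not\subseteq gUg^{-1}$ by \eqref{eq:depth}. By Lemma \ref{lem:orth}, the space $\pi(g)E$ is then orthogonal to $\cH_\pi^U$, which contains $E$. Therefore
\begin{equation}\label{eq:sum}
\cK=\bigoplus_{gN\in G/N}\pi(g)E .
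\end{equation}
Realizing $\omega$ on $E$, we see that $f\mapsto\sum_{gN\in G/N}\pi(g)f(g)$ is a $G$-equivariant unitary from the space of $T(U,\omega)$ onto $\cK$. By Lemma \ref{lem:orth}, the summands of \eqref{eq:sum} with $V\subseteq gUg^{-1}$ lie in $\cK^V$ and the others are orthogonal to it. This proves \eqref{eq:fixed}, and the case $V=U$ reads $\cK^U=E$.

Let $P$ be the orthogonal projection of $\cK$ onto a closed invariant subspace. It commutes with $G$, so it preserves $\cK^U=E$. Since $\omega$ is irreducible, $P|_E$ is zero or the identity. Since $E$ generates $\cK$, the same is true of $P$. Hence $\cK$ is irreducible.
\end{proof}

\subsection{The seed and the bijective correspondence}\label{sec:bijection}

We now apply the proposition on each side of the correspondence.

\begin{proof}[Proof of points 1 and 3 of Theorem \ref{thm:A}]
Condition (F3) is Lemma \ref{lem:plus}.

Let $\omega$ be $\cS$-standard and let $\pi=T(U,\omega)$. The functions supported in $N$ form an $N$-invariant subspace $E$, which $f\mapsto f(1)$ identifies with $\omega$. Its translate $\pi(g)E$ consists of the functions supported in $gN$. Thus Proposition \ref{prop:main} applies with $\cK=\cH_\pi$, and shows that $\pi$ is irreducible and $\omega_\pi\cong\omega$. Suppose that $V\in\cS$ has depth at most $l$ and $\cH_\pi^V\neq\{0\}$. By \eqref{eq:fixed}, $V$ is contained in a conjugate of $U$, and by \eqref{eq:depth} it equals that conjugate. So $\pi$ is at depth $l$ and satisfies point 1, with $C_\pi=\cC(U)$.

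Conversely, let $\pi$ be irreducible at depth $l$, and take any $U\in\cS[l]$ with $\cH_\pi^U\neq\{0\}$. The finite group $N/U$ has an irreducible subrepresentation $(\omega,E)$ in $\cH_\pi^U$. It is $\cS$-standard, because $\cH_\pi^W=\{0\}$ for all $W\in\cS[l-1]$. As $\pi$ is irreducible, Proposition \ref{prop:main} applies with $\cK=\cH_\pi$. It gives $\cH_\pi^U=E$, so that $\omega_\pi=\omega$ is $\cS$-standard and $\pi\cong T(U,\omega_\pi)$. By the previous paragraph, $\pi$ satisfies point 1. Both constructions respect equivalence, so point 3 follows too.
\end{proof}

\begin{remark}
Formula \eqref{eq:fixed} also gives $\dim\cH_\pi^V=|N_G(U,V)/N|\cdot\dim\omega_\pi$ for all $V\in\cS$. This is finite by (F2), so $\pi$ is admissible. The proof of Theorem \ref{thm:A} itself uses (F2) only for $V=U$.
\end{remark}

\subsection{Discrete series and the Fell topology}\label{sec:fell}

It remains to check point 2. An irreducible representation is in the \textbf{discrete series} if it embeds in the left regular representation. Given a diagonal matrix coefficient $\varphi$ of $\pi\in\widehat G$, a compact set $Q$ and $\varepsilon>0$, let $\Omega(\varphi,Q,\varepsilon)$ be the set of $\rho\in\widehat G$ for which some finite sum $\psi$ of diagonal matrix coefficients of $\rho$ satisfies $\max_Q|\varphi-\psi|<\varepsilon$. By the definition of the \textbf{Fell topology} \cite[Section F.2]{BHV08}, this is a neighbourhood of $\pi$.

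We use Schur orthogonality in the following form \cite[Chapter 5]{Fol95}. Let $\omega$ be an irreducible representation of a compact group $N$, and let $\sigma$ be a representation of $N$ that contains no copy of $\omega$. Then the matrix coefficients of $\sigma$ are orthogonal in $L^2(N)$ to those of $\omega$.

\begin{proof}[Proof of point 2 of Theorem \ref{thm:A}]
Let $U\in C_\pi$ and normalize $\mu(N)=1$. We have seen that $\pi\cong\Ind_N^G(\omega_\pi)$ with $\omega_\pi$ irreducible, and that \eqref{eq:sum} holds with $\cK=\cH_\pi$ and $E=\cH_\pi^U$. Fix a unit vector $\xi\in E$. The coefficient $\varphi(g)=\ip{\pi(g)\xi}{\xi}$ satisfies $\varphi(1)=1$, and vanishes outside $N$ by \eqref{eq:sum}.

For $\eta\in\cH_\pi$, put $(A\eta)(x)=\ip{\eta}{\pi(x)\xi}$. On the coset $gN$, which has measure $1$, this function is bounded by the norm of the component of $\eta$ in $\pi(g)E$. Hence $\|A\eta\|_{L^2(G)}\leq\|\eta\|$. So $A$ is a bounded intertwiner from $\pi$ to the left regular representation, and $A\xi=\overline{\varphi}\neq0$. By Schur's lemma $A^*A$ is a scalar, so a multiple of $A$ is an isometric embedding. Thus $\pi$ is in the discrete series.

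Finally, let $\rho$ be irreducible and not equivalent to $\pi$. Then $\rho|_N$ contains no copy of $\omega_\pi$, since by Proposition \ref{prop:main} such a copy would generate a copy of $\pi$. By Schur orthogonality, every finite sum $\psi$ of matrix coefficients of $\rho$ is orthogonal to $\varphi$ in $L^2(N)$. With $\varepsilon=\|\varphi\|_{L^2(N)}>0$, this gives
\[
\max_N|\varphi-\psi|\ \geq\ \|\varphi-\psi\|_{L^2(N)}\ \geq\ \varepsilon .
\]
Hence $\Omega(\varphi,N,\varepsilon)=\{\pi\}$, and $\pi$ is isolated.
\end{proof}

\end{document}
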